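\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\ENT}{\mathrm{ENT}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}

\title{Sharp entropy bounds for the Thorp shuffle\\ and swap-or-not shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove a theorem that compares two independent runs of a card shuffle, under hypotheses that concern only single cards and pairs. We use it to find the exact rate at which two well-known shuffles lose relative entropy.

A Thorp shuffle of $n$ cards uses $n/2$ coin flips, so $t$ shuffles leave at least $\log_2 n!-tn/2$ bits of relative entropy. We show, for every even $n$, that this counting bound is attained up to $o(n\log n)$ until it reaches zero, after about $2\log_2 n$ shuffles. The same holds for the logarithm of the squared $L^2$ norm. The pointwise picture is different: when $n$ is a power of $2$, some ordering is still exponentially too likely after $3\log_2 n-6$ shuffles.

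We obtain the same entropy law for the swap-or-not shuffle of Hoang, Morris and Rogaway. Our upper bounds are on the scale $n\log n$, and they do not settle the cutoff problem in total variation.
\end{abstract}

\section{Introduction}\label{intro}

A shuffle that uses few coin flips cannot mix quickly. Throughout this paper logarithms are to base $2$. If each step consumes $n/2$ random bits, then about $2\log n$ steps are needed to collect the $\log n!$ bits in a random ordering of $n$ cards. For the Thorp shuffle \cite{thorp} this gives the standard lower bound on the mixing time. It is natural to ask whether it has the right constant. For that to happen, different sequences of coin flips must lead to essentially different orderings until there is no room left.

Morris \cite{m09} introduced an entropy method for shuffles built from \emph{collisions}, in which two cards are exchanged with probability $\frac12$. He showed that information about pairs of cards forces a fixed fraction of the relative entropy to disappear in each pass through the deck. An estimate of that form does not see the constant, because the entropy turns out to decrease linearly and not geometrically.

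We take a different route. Run the shuffle twice from the same ordering. At each step the collisions of either run form a perfect matching of the cards, and the union of the two matchings is a collection of cycles. These cycles control how many sequences of coin flips give the same result. Our main theorem says that each cycle costs, asymptotically, a factor $\frac12$ in probability. It assumes only that a card cannot reach a position in two ways and that two cards cannot collide twice.

\subsection{Applications}\label{apps}

For a random permutation $\pi$ of $n$ cards, write $p_\sigma=\Prob(\pi=\sigma)$ and define
\[
\ENT(\pi)=\sum_\sigma p_\sigma\log(n!\,p_\sigma),\qquad
\ENT_2(\pi)=\log\Bigl(n!\sum_\sigma p_\sigma^2\Bigr),\qquad
\ENT_\infty(\pi)=\log\bigl(n!\max_\sigma p_\sigma\bigr).
\]
The first is the relative entropy. The other two are the logarithms of the squared $L^2$ norm and of the supremum of the density. All three equal $\log n!$ for an unshuffled deck and $0$ for a uniform one, and $\ENT\le\ENT_2\le\ENT_\infty$. We write $a_+=\max(a,0)$.

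In the Thorp shuffle, $n$ is even and the positions are $0,\dots,n-1$. Independently for each $x<n/2$, the cards in positions $x$ and $x+n/2$ go to positions $2x$ and $2x+1$ in a uniformly random order. Let $\pi_{(t)}$ be the result of $t$ shuffles.

\begin{theorem}\label{thorpthm}
There is a function $\eta(n)=o(n\log n)$ such that, for every even $n$ and every $t\ge0$,
\begin{equation}\label{law}
\Bigl(\log n!-\frac{tn}2\Bigr)_+\;\le\;\ENT(\pi_{(t)})\;\le\;\ENT_2(\pi_{(t)})\;\le\;\Bigl(\log n!-\frac{tn}2\Bigr)_++\eta(n).
\end{equation}
Moreover, $\ENT_\infty(\pi_{(t)})\le\eta(n)$ for $t\ge4\log n$.
\end{theorem}

Thus after $a\log n$ shuffles the fraction of the initial relative entropy that remains tends to $(1-a/2)_+$, whatever the arithmetic of $n$.

Most earlier work assumes that $n=2^d$. In that case the total variation mixing time was bounded by $O(d^{44})$ in \cite{m08}, by $O(d^{29})$ in \cite{mt}, by $O(d^3)$ in \cite{m13} and by $O(d^{5/3})$ in \cite{jiang}. The order $\Theta(d)$ was recently obtained in \cite{oai1}, where $1600d$ shuffles are shown to suffice. The companion preprints \cite{oai2,oai3} reach the same order through routing densities and the spectrum of a pass through the deck. They appear to be the closest work to ours. For general even $n$, the best published bound we know is the $O(\log^4n)$ of \cite{m09}, whose proof needs order $\log^3 n$ shuffles to halve the entropy. Proper subsets of the deck are treated in \cite{mrs,cv}.

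Theorem \ref{thorpthm} also bears on an old question about switching networks. The shuffle-exchange conjecture asserts that $2d-1$ Thorp shuffles can produce every ordering of $2^d$ cards. It is known that $3d-4$ can \cite{vr,lt}. Theorem \ref{thorpthm} gives a counting version with the conjectured constant: for every even $n$, the number of orderings that $2\lfloor\log n\rfloor$ shuffles can produce is $(n!)^{1-o(1)}$.

One might guess that $2\log n$ is the threshold in every norm. It is not.

\begin{theorem}\label{heavy}
Let $n=2^d$ and $0\le m\le d$. There is an ordering $\sigma$ such that
\[
\Prob(\pi_{(d+2m)}=\sigma)\ge2^{-n(d+m)/2}.
\]
In particular, for $d\ge3$, some ordering has probability at least $1.04^n/n!$ after $3d-6$ shuffles.
\end{theorem}

So the time needed to bring $\ENT_\infty$ down to $o(n\log n)$ lies between $(3-o(1))\log n$ and $4\log n$ when $n$ is a power of $2$. For $\ENT$ and $\ENT_2$ it is $(2+o(1))\log n$.

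Our second application is the \emph{swap-or-not shuffle} \cite{hmr}, which was designed for encryption on small domains. The positions are the $n=2^d$ elements of $\F_2^d$. Round $u$ has a key $k_u$, and the keys are independent and uniform in $\F_2^d$. In that round each pair $\{x,x+k_u\}$ is exchanged independently with probability $\frac12$. Nothing moves if $k_u=0$.

\begin{theorem}\label{son}
With probability at least $1-2/d$ over the keys, the conditional law of the swap-or-not shuffle given the keys satisfies \eqref{law} for all $t$. Here $\eta(n)=o(n\log n)$ does not depend on the keys.
\end{theorem}

We expect that the Thorp shuffle has cutoff in total variation at $2\log n$ for every even $n$. We have not proved this. It would follow if the relative entropy were $o(1)$ after $(2+o(1))\log n$ shuffles, and we obtain only $o(n\log n)$. Our results therefore give no new bound on the total variation mixing time.

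Section \ref{bk} collects some elementary inequalities. Section \ref{gen} defines the shuffles to which our method applies and explains the role of the cycles. The main theorem is proved in Section \ref{secmain}. Sections \ref{secthorp} and \ref{secson} treat the two applications.

\section{Background}\label{bk}

We write $\rho\pi$ for the permutation obtained by applying first $\pi$ and then $\rho$. If $\pi_1,\dots,\pi_4$ are independent copies of $\pi$, let
\[
Q(\pi)=\Prob(\pi_1=\pi_2),\qquad R(\pi)=\Prob(\pi_2\pi_1^{-1}=\pi_4\pi_3^{-1}).
\]
Thus $\ENT_2(\pi)=\log(n!\,Q(\pi))$ and $R(\pi)=Q(\pi_2\pi_1^{-1})$.

\begin{proposition}\label{basic}
Let $\pi$ and $\rho$ be independent random permutations.
\begin{enumerate}
\item[(a)] If $\pi$ takes at most $M$ values, then $Q(\pi)\ge1/M$ and $\ENT(\pi)\ge(\log n!-\log M)_+$.
\item[(b)] $Q(\rho)Q(\pi)\le Q(\rho\pi)\le Q(\pi)$.
\item[(c)] $\Prob(\rho\pi=\sigma)\le\sqrt{Q(\rho)Q(\pi)}$ for every $\sigma$.
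\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is Jensen's inequality. The first inequality in (b) holds because two products agree whenever their factors do. The second follows by convexity, since the law of $\rho\pi$ is a mixture of translates of the law of $\pi$. For (c), apply Cauchy--Schwarz to $\sum_\tau\Prob(\pi=\tau)\Prob(\rho=\sigma\tau^{-1})$.
\end{proof}

The next inequality is a familiar property of multiplicative energy; see for example \cite{tao}. It replaces a long shuffle by a shuffle of half the length followed by its own time reversal.

\begin{lemma}\label{reflect}
If $\pi$ and $\rho$ are independent, then $Q(\rho\pi)\le\sqrt{R(\pi)R(\rho)}$.
\end{lemma}
\begin{proof}
Subscripts denote independent copies. We have $\rho_1\pi_1=\rho_2\pi_2$ exactly when $\pi_2\pi_1^{-1}=\rho_2^{-1}\rho_1$. Summing over the common value and using Cauchy--Schwarz gives
\[
Q(\rho\pi)^2\le R(\pi)\,\Prob(\rho_2^{-1}\rho_1=\rho_4^{-1}\rho_3).
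\]
The last event is the same as $\rho_4\rho_2^{-1}=\rho_3\rho_1^{-1}$, which has probability $R(\rho)$.
\end{proof}

It is enough to prove \eqref{law} at a single time.

\begin{proposition}\label{profile}
Let $\pi_{(t)}$ be the product of the first $t$ terms of a sequence of independent random permutations, each taking at most $2^{n/2}$ values. Suppose that $Q(\pi_{(2s)})\le2^{-ns+\theta}$ for some integer $s\le\log n$ and some $\theta\ge0$. Then \eqref{law} holds for all $t$ with $\eta=\theta+n(\log n-s)$.
\end{proposition}
\begin{proof}
The lower bound is Proposition \ref{basic}(a). For $t\le2s$, parts (a) and (b) give
\[
Q(\pi_{(t)})\le2^{(2s-t)n/2}\,Q(\pi_{(2s)})\le2^{-tn/2+\theta}.
\]
For $t\ge2s$, part (b) gives $\ENT_2(\pi_{(t)})\le\log n!-ns+\theta\le\eta$.
\end{proof}

\section{General set-up: networks of collisions}\label{gen}

\subsection{Networks}

A \emph{network} of depth $t$ on $n$ positions has $n/2$ \emph{switches} at each of the steps $1,\dots,t$. A switch has two positions as inputs and two as outputs. At each step every position is an input of exactly one switch and an output of exactly one switch. A switch can be set in two ways, one for each bijection from its inputs to its outputs.

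A \emph{setting} $\omega$ of all $nt/2$ switches determines a permutation $\pi_\omega$. The shuffle associated with the network is $\pi_\omega$ for uniformly random $\omega$. Its steps are Monte shuffles in the sense of \cite{m09}.

We name each card by its initial position. Two cards \emph{collide} at step $u$ if they pass through the same switch at that step. A \emph{route} of length $u$ is a sequence of positions at times $0,\dots,u$ that a card follows under some setting. A route determines the settings of the switches on it.

\begin{definition}
A network is \emph{simple} if it has the following two properties.
\begin{enumerate}
\item[(S1)] Two routes of the same length with the same first and last positions are equal.
\item[(S2)] Under no setting do two cards collide more than once.
\end{enumerate}
\end{definition}

Now take two settings $\omega$ and $\omega'$, and run both from the same ordering. Let $M_u$ and $M'_u$ be the perfect matchings of the cards formed by the collisions at step $u$ in the two runs. Their union splits the cards into cycles of even length. A pair that belongs to both matchings counts as a cycle of length $2$. Let $C_u(y)$ be the set of cards in the cycle containing $y$. Let $c_u$ be the number of cycles at step $u$, and put
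\[
c(\omega,\omega')=\sum_{u=1}^tc_u.
\]

\subsection{Counting settings by cycles}

Label the two inputs of each switch $0$ and $1$. A route of length $t$ then has labels $e_1,\dots,e_t$, recording the input that it uses at each step.

\begin{definition}
A network can be \emph{rewound with $K$ hints} if the following holds for some choice of labels. To each ordered pair of routes of length $t$ with a common start, one can assign a hint in a fixed set of size $K$. For each $u$, the value of $e_u+e'_u\bmod2$ is then a function of the hint, the two final positions, and the labels $e_v,e'_v$ with $v>u$.
\end{definition}

The proof of the next lemma is a version of the looping algorithm for Bene\v{s} networks \cite{otw}.

\begin{lemma}\label{rewind}
Let $\pi$ be the shuffle associated with a network of depth $t$ that can be rewound with $K$ hints. If $\omega$ and $\omega'$ are independent and uniform, then
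\[
R(\pi)\le K^n\,2^{-nt}\,\E\,2^{c(\omega,\omega')}.
\]
\end{lemma}
\begin{proof}
For a permutation $\tau$, let $Z_\tau$ be the set of pairs $(\omega,\omega')$ with $\pi_{\omega'}\pi_\omega^{-1}=\tau$. We describe a random procedure that tries to guess a member of $Z_\tau$. For this purpose, rename each card by its final position $y$ in the first run. Its final position in the second run is then $\tau(y)$.

First guess a hint for every card, uniformly at random. Then work through the steps $u=t,t-1,\dots,1$. Suppose we know the positions of all cards after step $u$ in both runs, along with their labels at later steps. The positions tell us which switch each card has just left, so we know $M_u$ and $M'_u$. The labels $e_u$ differ across each edge of $M_u$, the labels $e'_u$ differ across each edge of $M'_u$, and $e_u+e'_u\bmod 2$ is known for every card. Hence a single label in each cycle determines all the others. Guess these $c_u$ labels by fair coins, and give up if an inconsistency appears. We now know both settings of step $u$ and the positions before it, so we can continue.

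Each $(\omega,\omega')\in Z_\tau$ is produced with probability at least $K^{-n}2^{-c(\omega,\omega')}$. Therefore $\sum_{Z_\tau}2^{-c}\le K^n$. By Cauchy--Schwarz,
\[
|Z_\tau|^2\le K^n\sum_{(\omega,\omega')\in Z_\tau}2^{c(\omega,\omega')}.
\]
There are $2^{nt}$ pairs of settings, so $R(\pi)=2^{-2nt}\sum_\tau|Z_\tau|^2$. Summing over $\tau$ gives the lemma.
\end{proof}

It remains to bound $\E\,2^c$. There is no room to spare. The event $\omega'=\omega$ has probability $2^{-nt/2}$ and gives $c=nt/2$, so $\E\,2^{(1+\delta)c}\ge2^{\delta nt/2}$ for every $\delta>0$.

\subsection{Warm-up lemma}

We shall bound $\E\,2^c$ by showing that a setting with many cycles has a short description. Consider a reader who knows the network and $\omega$, and who learns $\omega'$ by asking about its switches one at a time. The next lemma says that going around a cycle gives the reader one route for free.

\begin{lemma}\label{trace}
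Assume (S1). Suppose the reader is told a card $y$, a step $u$, the size $2\ell$ of $C_u(y)$, and the place in this cycle of a chosen card $z$. Then the reader can find the routes under $\omega'$, through step $u-1$, of all the cards in $C_u(y)$. The only switches that need to be asked about lie on the routes, through step $u-1$, of the cards in $C_u(y)\setminus\{z\}$.
\end{lemma}
\begin{proof}
In this proof the \emph{place} of a card refers to the cycle, and its \emph{position} is its position just before step $u$ under $\omega'$. There are two ways to learn a route. If the reader knows the name of a card, following it forward gives its position. If the reader knows its position, following it backward gives its name. Furthermore, the name of a card gives the name of its partner in $M_u$, because $\omega$ is known. The position of a card gives the position of its partner in $M'_u$.

List the cycle as $y=z_0,z_1,\dots,z_{2\ell-1},z_{2\ell}=z_0$, with $z_{2i}z_{2i+1}\in M_u$ and $z_{2i+1}z_{2i+2}\in M'_u$. Let $z=z_j$, where $1\le j\le2\ell$. The names of $z_1$ and $z_{2\ell}$ are known at the outset.

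The reader first follows $z_1,z_2,\dots,z_{j-1}$, alternately forward and backward. This yields the name of $z_j$ if $j$ is odd, and its position if $j$ is even. The reader then follows $z_{2\ell},z_{2\ell-1},\dots,z_{j+1}$ in the same way. This yields the position of $z_j$ if $j$ is odd, and its name if $j$ is even. Both ends of the route of $z$ are now known, and (S1) determines the route.
\end{proof}

\section{Main theorem}\label{secmain}

The free route in Lemma \ref{trace} is one of $2\ell$, so used directly the lemma saves a fraction $1/(2\ell)$ of the switches that it reveals. We need the fraction $1/\ell$. To gain the factor $2$, we first reveal the routes of a sparse set of cards, chosen so that half of each cycle we use is already known.

For this we need the Erd\H{o}s--Rado lemma \cite{er}. It states that any family of more than $k!\,(P-1)^k$ distinct sets of size $k$ contains a \emph{sunflower} with $P$ members. This means $P$ sets whose pairwise intersections all equal one set $Y$, the \emph{kernel}. The parts of the sets outside $Y$ are disjoint and are called \emph{petals}.

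\begin{theorem}\label{main}
For every $\epsilon>0$ there is a $t_0$ with the following property. Take any simple network of depth $t\ge t_0$, on any number $n$ of positions, and any setting $\omega$. If $\omega'$ is a uniformly random setting, then
\[
\E\,2^{c(\omega,\omega')}\le2^{\epsilon nt}.
\]
\end{theorem}
\begin{proof}
Fix an integer $L\ge\max(2,5/\epsilon)$. Choose an integer $P\ge2L^2$ such that $(1-L^{-2L})^P\le L^{-2}$, and put $A=2L\,(2L)!\,P^{2L}$. These constants depend only on $\epsilon$. We shall show that, when $t$ is large, every $\omega'$ can be described to the reader in at most
\begin{equation}\label{length}
\frac{nt}2-c(\omega,\omega')+\frac{4nt}L
\end{equation}
bits. So fix $\omega'$. All routes below are routes under $\omega'$.

If $e$ is a switch at step $u$, the two cards that pass through $e$ under $\omega'$ lie in one cycle of $M_u\cup M'_u$. Let $2\ell(e)$ be the size of that cycle. A cycle of size $2\ell$ contains $\ell$ edges of $M'_u$, so
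\begin{equation}\label{weights}
c(\omega,\omega')=\sum_e\frac1{\ell(e)}.
\end{equation}

Let $S$ be a set of cards, which we call \emph{seeds}. For a card $y$ and $1\le\ell\le L$, let $u(y,\ell)$ be the last step $u$ at which
\[
|C_u(y)|\le2L\qquad\text{and}\qquad|C_u(y)\setminus S|\le\ell.
\]
Put $u(y,\ell)=0$ if there is no such step. Call a pair $(y,v)$ \emph{late} if $|C_v(y)|=2\ell$ for some $\ell\le L$, and $v\ge u(y,\ell)$.

\begin{claim}\label{seeds}
The seeds can be chosen so that $t|S|$ plus the number of late pairs is at most $nLA+2nt/L$.
\end{claim}
\begin{proof}[Proof of Claim \ref{seeds}]
Make each card a seed independently with probability $1/L$. Then $\E\,t|S|=nt/L$. Fix $y$ and $\ell\le L$, and let $V$ be the set of steps $v$ with $|C_v(y)|=2\ell$. We show that the expected number of late pairs $(y,v)$ with $v\in V$ is at most $A+t/L^2$. Summing over $y$ and $\ell$ then proves the claim.

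We may assume that $|V|\ge A$. Consider the sets $C_v(y)$ for the last $A$ steps $v$ of $V$. By (S2), the card $y$ has a different partner in $M_v$ at each step, so any one set occurs fewer than $2L$ times. There are therefore at least $(2L)!\,P^{2L}$ distinct sets. Among them is a sunflower with $P$ members, coming from $P$ different steps. Let $Y$ be its kernel.

There are fewer than $2L^2\le P$ pairs of cards in $Y$, and by (S2) each pair belongs to at most one matching $M_v$. So at one of the $P$ steps, $M_v$ has no edge inside $Y$. At that step $M_v$ matches $Y$ injectively into $C_v(y)\setminus Y$. It follows that $|Y|\le\ell$.

The petals are disjoint, and each consists entirely of seeds with probability at least $L^{-2L}$. Hence, with probability at least $1-L^{-2}$, some petal does. The corresponding step $v$ has $|C_v(y)\setminus S|\le|Y|\le\ell$, so $u(y,\ell)\ge v$. In that case at most $A$ steps of $V$ give late pairs. In any case at most $t$ do.
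\end{proof}

\noindent\textbf{The description.}
Fix $S$ as in the claim. The reader keeps track of the switches whose settings are known, and never asks about them again. The reader proceeds in three stages.
\begin{enumerate}
\item Follow every seed forward through all $t$ steps.
\item For rounds $\ell=1,\dots,L$, and within each round for the cards $y$ in increasing order, do the following \emph{task} if $u=u(y,\ell)>0$. Use Lemma \ref{trace} to learn the routes through step $u-1$ of all cards in $C_u(y)$. The chosen card $z$ is one whose route through step $u-1$ has the most unknown switches when the task begins.
\item Ask about all switches that are still unknown.
\end{enumerate}
The description consists of a header followed by the answers to the questions, one bit each. The header gives $S$. For each $(y,\ell)$ it also gives $u(y,\ell)$, the size of the cycle, and the place of $z$ in it. It can be written with a fixed length of
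\[
H=n+nL\bigl\lceil\log\bigl(2L^2(t+1)\bigr)\bigr\rceil
\]
bits. Each question is determined by the header and the earlier answers, so the description determines $\omega'$. Its length is $H+nt/2-F$, where $F$ is the number of switches that are learned without a question.

\medskip\noindent\textbf{The saving.}
Consider a task in round $\ell$. Suppose that $N$ switches become known during it, and that the route of $z$ through step $u-1$ has $a$ unknown switches when it begins. The routes of the seeds are already known, and the cycle has at most $\ell$ other cards. By the choice of $z$, we have $N\le\ell a$.

By (S2), each other card of the cycle shares at most one switch with $z$. So at least $a-2L\ge N/\ell-2L$ switches are learned in this task without a question. There are at most $nL$ tasks. Writing $r(e)$ for the round in which $e$ becomes known, we get
\begin{equation}\label{saving}
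F\ge\sum_{e\text{ learned in stage 2}}\frac1{r(e)}-2L^2n.
\end{equation}

Now let $e$ be a switch at step $v$ with $\ell(e)\le L$, and let $y$ be a card that passes through it. Suppose that $e$ is not on the route of a seed and that $(y,v)$ is not late. Then $v<u(y,\ell(e))$. The task for $y$ in round $\ell(e)$ reveals the route of $y$ through step $v$, so $r(e)\le\ell(e)$. The term of $e$ in \eqref{saving} is therefore at least its term in \eqref{weights}.

The switches with $\ell(e)>L$ contribute at most $nt/(2L)$ to \eqref{weights}. The other switches that we excluded contribute at most $nLA+2nt/L$, by Claim \ref{seeds}. Hence
\[
F\ge c(\omega,\omega')-\frac{5nt}{2L}-nLA-2L^2n.
\]
When $t$ is large in terms of $\epsilon$, we have $H+nLA+2L^2n\le nt/L$. This proves the bound \eqref{length}.

\medskip\noindent\textbf{Conclusion.}
There are fewer than $2^{X+1}$ binary strings of length at most $X$. So \eqref{length} gives
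\[
\Prob\bigl(c(\omega,\omega')=x\bigr)\le2^{-x+4nt/L+1}.
\]
Since $c$ takes values in $\{1,\dots,nt/2\}$, it follows that $\E\,2^c\le nt\,2^{4nt/L}$. For large $t$ this is at most $2^{5nt/L}\le2^{\epsilon nt}$.
\end{proof}

Combining Theorem \ref{main} with Lemmas \ref{reflect} and \ref{rewind} gives the form that we use in the applications.

\begin{corollary}\label{two}
Let $\pi$ and $\rho$ be independent shuffles associated with two simple networks of depth $t\ge t_0(\epsilon)$, each of which can be rewound with $K$ hints. Then
\[
Q(\rho\pi)\le K^n\,2^{-(1-\epsilon)nt}.
\]
\end{corollary}

\begin{remark}
The product $\rho\pi$ uses $nt$ coin flips, so $Q(\rho\pi)\ge2^{-nt}$ and the exponent is best possible. The two networks need not be related. Also, $R(\pi)$ is unchanged when $\pi$ is followed by a fixed permutation. So the bound survives any fixed rearrangement of the deck between $\pi$ and $\rho$.
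\end{remark}

\section{Thorp shuffle}\label{secthorp}

Let $s=\lfloor\log n\rfloor$. The first $s$ Thorp shuffles form a network whose switches have inputs $\{x,x+n/2\}$ and outputs $\{2x,2x+1\}$.

\begin{lemma}\label{thorpnet}
For every even $n$, this network is simple and can be rewound with $3$ hints.
\end{lemma}
\begin{proof}
Label an input $1$ if it is at least $n/2$, and $0$ otherwise. A route $x_0,x_1,\dots$ with labels $e_u$ satisfies
\[
x_u=2x_{u-1}+b_u-ne_u,\qquad b_u\in\{0,1\}.
\]
Therefore
\begin{equation}\label{digits}
x_u=2^ux_0+B_u-nE_u,\qquad\text{where}\quad B_u=\sum_{v\le u}b_v2^{u-v},\quad E_u=\sum_{v\le u}e_v2^{u-v}.
\end{equation}
Since $0\le B_u<2^u\le n$, the positions $x_0$ and $x_u$ determine $B_u$, and hence the route. This is (S1).

Suppose two cards collide at step $u$. Just afterward their positions differ by $1$. After $g$ more steps the difference is congruent modulo $n$ to $2^g+B'-B$, where $0\le B,B'<2^g$. This integer lies between $1$ and $2^{g+1}-1$. A second collision, at step $u+g+1\le s$, would require it to be congruent to $n/2$. That is impossible, because $2^{g+1}\le2^{s-1}\le n/2$. This is (S2).

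Finally, take two routes of length $s$ with the same start, and let $\Delta=E'_s-E_s$. By \eqref{digits},
\[
n|\Delta|\le|B'_s-B_s|+|x'_s-x_s|<2n.
\]
So $\Delta\in\{-1,0,1\}$, and we take $\Delta$ as the hint. For each $u$, the integer
\[
2^{-(s-u)}\Bigl(\Delta-\sum_{v>u}(e'_v-e_v)2^{s-v}\Bigr)=E'_u-E_u
\]
has the same parity as $e_u+e'_u$. It depends only on the hint and the later labels, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thorpthm}]
The permutation $\pi_{(2s)}$ is a product of two independent copies of $\pi_{(s)}$. Since $s\to\infty$ with $n$, Lemma \ref{thorpnet} and Corollary \ref{two} give
\[
Q(\pi_{(2s)})\le2^{-ns+\theta},\qquad\theta=o(n\log n).
\]
Proposition \ref{profile} now gives \eqref{law} with $\eta=\theta+n$. For $t\ge4s$, write $\pi_{(t)}$ as a product of two independent factors, each made of at least $2s$ shuffles. Parts (b) and (c) of Proposition \ref{basic} give $\Prob(\pi_{(t)}=\sigma)\le Q(\pi_{(2s)})$ for every $\sigma$. Hence $\ENT_\infty(\pi_{(t)})\le\eta$.
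\end{proof}

By Proposition \ref{basic}(a), the number of possible values of $\pi_{(2s)}$ is at least $1/Q(\pi_{(2s)})=(n!)^{1-o(1)}$. This is the counting statement made in the introduction.

We turn to Theorem \ref{heavy}. The idea is that $d$ well-chosen shuffles put the deck in a state from which the next $m$ shuffles can undo the first $m$, whatever those were. The linear change of digits that does this is the kind used by Linial and Tarsi \cite{lt} to prove rearrangeability.

\begin{proof}[Proof of Theorem \ref{heavy}]
Write positions as binary words of length $d$, most significant digit first. A shuffle deletes the first digit of the position of each card and appends a new digit.

Suppose we give each card a word of length $d+t$ that begins with its initial position. Call the assignment \emph{legal} if each window of $d$ consecutive digits takes different values for different cards. Two cards at the same switch agree in their last $d-1$ digits, so in a legal assignment they append different digits. Thus a legal assignment comes from exactly one setting of $t$ shuffles, and its windows are the successive positions.

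Choose any setting of the first $m$ shuffles. Let a card start at $x_1\dots x_d$, and let $y_1,\dots,y_m$ be the digits appended to it. Then
\begin{equation}\label{windows}
(x_{j+1},\dots,x_d,y_1,\dots,y_j)\ \text{ determines the card, for }0\le j\le m.
\end{equation}
Let $(z_1,\dots,z_d)=(x_{m+1},\dots,x_d,y_1,\dots,y_m)$ be its position at time $m$. Working modulo $2$, put
\[
w_j=\begin{cases}z_{d+1-j}+z_j&\text{if }j\le d/2,\\ z_{d+1-j}&\text{if }j>d/2.\end{cases}
\]
Give the card the word
\[
x_1\dots x_d\;\;y_1\dots y_m\;\;w_1\dots w_d\;\;x_m\,x_{m-1}\dots x_1,
\]
which has length $d+(d+2m)$. We check that this assignment is legal. The windows up to time $m$ are covered by \eqref{windows}.

The window at time $m+j$, for $1\le j\le d$, is $(z_{j+1},\dots,z_d,w_1,\dots,w_j)$. Let $i\le j$. If $d+1-i>j$, then $i\le d/2$ and $z_i=w_i+z_{d+1-i}$ can be read from the window. Otherwise the window contains both $w_i$ and $w_{d+1-i}$, and these determine $z_i$. So the window determines $z$, and hence the card.

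For the remaining windows, note that $w_{d+1-k}$ equals $z_k$, or $z_k$ plus a digit of $z$ with smaller index. Hence $(w_{i+1},\dots,w_d)$ is the image of $(z_1,\dots,z_{d-i})$ under a fixed invertible linear map. The window at time $m+d+i$, for $0\le i\le m$, is
\[
(w_{i+1},\dots,w_d,x_m,\dots,x_{m-i+1}).
\]
It therefore determines $(x_{m-i+1},\dots,x_d,y_1,\dots,y_{m-i})$, and by \eqref{windows} it determines the card.

When $i=m$, this window is a fixed function of $x_1,\dots,x_d$ alone. So the final ordering $\sigma$ does not depend on the first $m$ shuffles. We have found $2^{nm/2}$ settings that produce $\sigma$, out of $2^{n(d+2m)/2}$ in all. This is the first assertion. For the second, take $m=d-3$ and use $n!\ge(n/e)^n$ to get
\[
n!\,\Prob(\pi_{(3d-6)}=\sigma)\ge\bigl(2^{3/2}/e\bigr)^n\ge1.04^n.\qedhere
\]
\end{proof}

\section{Swap-or-not shuffle}\label{secson}

Once the keys are fixed and nonzero, the swap-or-not shuffle is a network. The switches of round $u$ have the pairs $\{x,x+k_u\}$ as both inputs and outputs.

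\begin{lemma}\label{sonnet}
If $k_1,\dots,k_s$ are linearly independent, then the network formed by these $s$ rounds is simple and can be rewound with one hint.
\end{lemma}
\begin{proof}
After $u$ rounds, a card that started at $x$ is at $x+\sum_{v\le u}a_vk_v$. Here $a_v\in\F_2$ records whether it moved in round $v$. Linear independence gives (S1).

Suppose two cards collide in round $u$. Just before a later round $v$, their positions differ by $k_u$ plus a combination of $k_{u+1},\dots,k_{v-1}$. This is never $k_v$, which gives (S2).

Choose linear functionals $\phi_u$ with $\phi_u(k_u)=1$, and give the input $x$ in round $u$ the label $\phi_u(x)$. The final positions of two routes with a common start differ by $\sum_v(a_v+a'_v)k_v$, so they determine every $a_v+a'_v$. They therefore determine
\[
e_u+e'_u=\phi_u\Bigl(\sum_{v<u}(a_v+a'_v)k_v\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{son}]
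Let $s=d-\lceil\log d\rceil$. The probability that $s$ uniform vectors in $\F_2^d$ are linearly dependent is at most $\sum_{i<s}2^{i-d}\le1/d$. So with probability at least $1-2/d$, the families $k_1,\dots,k_s$ and $k_{s+1},\dots,k_{2s}$ are both linearly independent.

Fix a sequence of keys for which this holds. Lemma \ref{sonnet} and Corollary \ref{two} give $Q(\pi_{(2s)})\le2^{-ns+\theta}$, where $\theta=o(n\log n)$ does not depend on the keys. Given the keys, the rounds are independent and each takes at most $2^{n/2}$ values. Proposition \ref{profile} then gives \eqref{law} with $\eta=\theta+n\lceil\log d\rceil=o(n\log n)$.
\end{proof}

\end{document}
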